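\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PiTwo}{\Pi_2^{\mathrm{p}}}
\newcommand{\TEST}{{\sc Testing Integral Convexity}}
\newcommand{\QI}{{\sc Quantified Inequality}}
\newcommand{\COMP}{{\sc Comparison}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cut}{cut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cl*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The complexity of testing integral convexity of quadratic functions}
\author{Claude}
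\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integral convexity, introduced by Favati and Tardella in 1990, is the common framework of the main function classes of discrete convex analysis.
For a quadratic function on $\Z^n$, L${}^\natural$-convexity and M${}^\natural$-convexity can be read off from the coefficient matrix in polynomial time.
For integral convexity, no such criterion has been found, and the standard tests, based on diagonal dominance or on eigenvalues, are only sufficient.

In this paper, we determine the complexity of this recognition problem: it is $\PiTwo$-complete.
Hence neither integral convexity nor its failure has short certificates unless $\mathrm{NP}=\mathrm{coNP}$.
The hardness has a sharp threshold.
A positive definite matrix of condition number at most $1+2/\sqrt n$ always defines an integrally convex function, while the problem is $\PiTwo$-complete for condition number at most $1+(2+\delta)/\sqrt n$, for every fixed $\delta>0$.
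We also show that testing discrete midpoint convexity is coNP-complete, with the threshold $1+4/n$, and that testing $1$-compactness of a lattice basis is $\PiTwo$-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}
{\it Discrete convex analysis}~\cite{Murota03} studies classes of functions on the integer lattice that behave like convex functions.
Its two central classes are the L${}^\natural$-convex and the M${}^\natural$-convex functions.
Both are contained in the class of {\it integrally convex functions} of Favati and Tardella~\cite{FT90}, as are the sums of two M${}^\natural$-convex functions and the multimodular functions.
A local minimizer of an integrally convex function is a global minimizer.
The class also supports proximity and duality theorems, and appears in discrete fixed point theorems and in the existence of pure equilibria; see the survey~\cite{MT23}.

For $x\in\R^n$, let $N(x):=\{w\in\Z^n \mid \|w-x\|_\infty<1\}$.
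The {\it local convex extension} of $f:\Z^n\to\R$ is
\begin{align*}
\tilde f(x):=\min\Bigl\{\sum_{w\in N(x)}\lambda_w f(w)\ \Big|\ \sum_{w\in N(x)}\lambda_w w=x,\ \sum_{w\in N(x)}\lambda_w=1,\ \lambda\geq 0\Bigr\},
\end{align*}
and $f$ is {\it integrally convex} if $\tilde f$ is convex on $\R^n$.

A first question about any notion of convexity is which quadratic functions $f(x)=x^\top Qx$ satisfy it.
For ordinary convexity, the answer is positive semidefiniteness of $Q$.
For L${}^\natural$-convexity and M${}^\natural$-convexity, it is given by polynomially many conditions on the entries of $Q$~\cite{HM04,MS04}.
Favati and Tardella~\cite{FT90} showed that $f$ is integrally convex if $Q=(q_{ij})$ is {\it diagonally dominant}, that is,
\begin{align}\label{eq:dd}
q_{ii}\geq\sum_{j\neq i}|q_{ij}|\qquad(i=1,2,\dots,n).
\end{align}
This condition is not necessary for $n\geq3$.
Moriguchi, Murota, Tamura, and Tardella~\cite[Section~7]{MMTT20} gave another sufficient condition in terms of eigenvalues.
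These results leave open whether the integrally convex quadratic functions have an efficiently checkable description.
We thus consider the following problem.
\begin{description}
\item[\underline\TEST]
\item[Given:] A rational symmetric $n\times n$ matrix $Q$.
\item[Problem:] Decide whether $f(x)=x^\top Qx$ is integrally convex on $\Z^n$.
\end{description}
Adding an affine function to $f$ does not change the answer.
To our knowledge, the complexity of this problem has not been determined, and not even NP-hardness has been shown.

We settle it as follows.
Here $\kappa(Q)$ denotes the ratio of the largest to the smallest eigenvalue of a positive definite matrix $Q$.
\begin{thm}\label{thm:main}
\begin{description}
\item[{\rm (1)}] \TEST\ is $\PiTwo$-complete.
\item[{\rm (2)}] For every fixed $\delta>0$, it remains $\PiTwo$-complete for positive definite integer matrices $Q$ whose entries are bounded by a polynomial in $n$ and which satisfy $\kappa(Q)\leq 1+(2+\delta)/\sqrt n$.
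\item[{\rm (3)}] If $Q$ is positive definite and $\kappa(Q)\leq 1+2/\sqrt n$, then $x^\top Qx$ is integrally convex.
\end{description}
\end{thm}
A $\PiTwo$-complete problem lies in NP or in coNP only if $\mathrm{NP}=\mathrm{coNP}$, and lies in $\mathrm{P}^{\mathrm{NP}}$ only if $\Sigma_2^{\mathrm p}=\PiTwo$.
This gives the following.
\begin{cor}
Unless $\mathrm{NP}=\mathrm{coNP}$, neither integral convexity of quadratic functions nor its failure has certificates that are verifiable in polynomial time.
Unless the polynomial hierarchy collapses to its second level, \TEST\ cannot be solved in polynomial time even with an NP oracle.
\end{cor}

Two classes between L${}^\natural$-convexity and integral convexity were introduced in~\cite{MMTT20}.
A function $f:\Z^n\to\R$ is {\it locally} (resp.\ {\it globally}) {\it discrete midpoint convex} if
\begin{align}\label{eq:dmc}
f(x)+f(x')\geq f\left(\left\lceil\frac{x+x'}{2}\right\rceil\right)+f\left(\left\lfloor\frac{x+x'}{2}\right\rfloor\right)
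\end{align}
holds for all $x,x'\in\Z^n$ with $\|x-x'\|_\infty=2$ (resp.\ $\|x-x'\|_\infty\geq2$).
Their recognition is intermediate in complexity as well.
\begin{thm}\label{thm:dmc}
Deciding whether $x^\top Qx$ is locally discrete midpoint convex is coNP-complete, and so is deciding whether it is globally discrete midpoint convex.
For every fixed $\delta>0$, both problems remain coNP-complete for positive definite $Q$ with $\kappa(Q)\leq1+(4+\delta)/n$.
\end{thm}
The constant $4$ is best possible, since both properties always hold if $\kappa(Q)\leq1+4/n$.
This last fact is the eigenvalue condition of~\cite[Section~7]{MMTT20} in a slightly weakened form.

\paragraph{Overview.}
Call a vector {\it ternary} if it belongs to $\{-1,0,1\}^n$, and call a coset of $2\Z^n$ in $\Z^n$ a {\it parity class}.
We start from the observation (Proposition~\ref{prop:chara}) that $f(x)=x^\top Qx$ is integrally convex if and only if, on every parity class, $f$ attains its minimum at a ternary vector.

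As an example, consider
\begin{align*}
Q_\alpha:=\left[\begin{array}{rrr}2&-2&-2\\-2&4&\alpha\\-2&\alpha&4\end{array}\right],
\end{align*}
whose first row violates~\eqref{eq:dd}.
The ternary vectors in the parity class of $(2,1,1)$ are $\pm(0,1,1)$ and $\pm(0,1,-1)$, and the values of $f$ are as follows.
\begin{center}
\begin{tabular}{c|ccc}
&$(2,1,1)$&$(0,1,1)$&$(0,1,-1)$\\ \hline
$\alpha=1$&$2$&$10$&$6$\\
$\alpha=3$&$6$&$14$&$2$
\end{tabular}
\end{center}
Thus $f$ is not integrally convex for $\alpha=1$.
For $\alpha=3$ we have
\begin{align*}
f(z,y_1,y_2)=2(z-y_1-y_2)^2+2(y_1^2+y_1y_2+y_2^2).
\end{align*}
On the four parity classes of $y$, the second term is minimized at $(0,0)$, $(1,0)$, $(0,1)$, and $(1,-1)$.
Each of these has $|y_1+y_2|\leq1$, so some $z\in\{-1,0,1\}$ of the prescribed parity minimizes the first term.
Hence $f$ is integrally convex.
Note that replacing the entry $2$ of $(2,1,1)$ by $0$ does not produce a better vector; the signs of the odd entries have to be chosen anew.

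The example displays the two quantifiers of the problem.
The choice of a parity class, which fixes the support of its ternary vectors, is universal.
The choice of signs on this support is existential.
The obstacle to a hardness proof is that all $2^n$ parity classes must be controlled, including those that encode nothing.

We overcome it in two steps.
First, we show that the following comparison is $\PiTwo$-hard: given two quadratic polynomials with the same quadratic part, decide whether, for every support, the minimum of the first over the sign vectors is at most that of the second.
A large linear term makes the comparison trivial on all unintended supports.
Second, we take a matrix close to the identity that satisfies~\eqref{eq:dd}, with equality in exactly one row.
For this matrix, only one family of non-ternary vectors ties with the ternary ones.
A small perturbation then breaks the ties according to the two given polynomials.

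\paragraph{Application to lattice bases.}
Let $Q$ be the Gram matrix of a basis of a lattice $\Lambda$, and identify the vectors of $\Lambda$ with their coordinate vectors in $\Z^n$.
A nonzero vector is {\it Voronoi relevant} if it defines a facet of the Voronoi cell of $\Lambda$.
Hunkenschr\"oder, Reuland, and Schymura~\cite{HRS20} call the basis {\it $c$-compact} if every Voronoi relevant vector $x$ satisfies $\|x\|_\infty\leq c$.
They use such bases to solve the closest vector problem in polynomial space.
Our construction shows that this property is hard to verify.
\begin{thm}\label{thm:compact}
Deciding whether a lattice basis, given by its Gram matrix, is $1$-compact is $\PiTwo$-complete.
\end{thm}

\paragraph{Related works.}
\begin{itemize}
\item
Quadratic M-convex and L-convex functions were characterized by Hirai and Murota~\cite{HM04} and by Murota and Shioura~\cite{MS04}.
Iwamasa~\cite{Iwamasa18} showed that testing M-convexity of a quadratic function on $\{0,1\}^n$ becomes coNP-complete when coefficients may be infinite.
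In our results all coefficients are finite.
\item
The closest earlier works are~\cite{FT90} and~\cite{MMTT20}.
We use their local characterizations of integral convexity and of global discrete midpoint convexity.
Moriguchi et al.\ also expressed discrete midpoint convexity of a quadratic function by inequalities on difference vectors.
Proposition~\ref{prop:chara} is the counterpart of this for integral convexity.
\item
For several related properties, hardness begins at a higher degree.
Testing convexity of quartic polynomials is NP-hard~\cite{AOPT13}, and testing submodularity of quartic pseudo-Boolean functions is coNP-complete~\cite{Crama89,GS89}.
Both problems are easy in degree two.
\item
The study of a quadratic form through its minima on parity classes, and through small perturbations of degenerate forms, goes back to Voronoi; see~\cite{CS99}.
Dutour Sikiri\'c, Sch\"urmann, and Vallentin~\cite{DSV09} proved that counting the vertices of a Voronoi cell is \#P-hard.
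Haviv and Regev~\cite{HR12} proved $\PiTwo$-hardness of the covering radius problem in $\ell_p$-norms with large $p$.
Our proofs do not rely on these two results.
\end{itemize}

\paragraph{Notation.}
We write $[n]:=\{1,2,\dots,n\}$, and $\one$ for an all-one vector.
The Euclidean norm is $\|\cdot\|$, and $\supp x$ is the set of indices of the nonzero entries of $x$.
The notation $x\equiv x'$ means that $x$ and $x'$ lie in the same parity class.
For a quadratic form $g(x)=x^\top Ex$ with symmetric $E$, let $|g|_1:=\sum_{i,j}|E_{ij}|$.
Then $|g(x)|\leq|g|_1\|x\|_\infty^2$, and every eigenvalue of $E$ has absolute value at most $|g|_1$.

\section{Characterization of integrally convex quadratic functions}\label{sec:chara}
In this section, $Q$ is a symmetric $n\times n$ matrix and $f(x)=x^\top Qx$.
We use the same formula to evaluate $f$ at real vectors.

\subsection{Parity classes}
Integral convexity is determined by the pairs of points at distance two.
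\begin{thm}[{\cite[Proposition~3.3]{FT90}; see also \cite[Section~2.2]{MMTT20}}]\label{thm:FT}
A function $\varphi:\Z^n\to\R$ is integrally convex if and only if
$\varphi(x)+\varphi(x')\geq2\tilde\varphi((x+x')/2)$ holds for all $x,x'\in\Z^n$ with $\|x-x'\|_\infty=2$.
\end{thm}
For a quadratic function, the right-hand side can be evaluated explicitly.
For $d\in\Z^n$, define
\begin{align*}
\nu(d):=\min\{f(s)\mid s\in\{-1,0,1\}^n,\ s\equiv d\}.
\end{align*}
\begin{prop}\label{prop:chara}
The following conditions are equivalent.
\begin{description}
\item[{\rm (a)}] $f$ is integrally convex.
\item[{\rm (b)}] $f(d)\geq\nu(d)$ for every $d\in\Z^n$.
\item[{\rm (c)}] $f(d)\geq\nu(d)$ for every $d\in\Z^n$ with $\|d\|_\infty=2$.
\end{description}
\end{prop}
\begin{proof}
Take $x,x'\in\Z^n$, and let $d:=x-x'$ and $c:=(x+x')/2$.
The points of $N(c)$ are exactly the points $c+s/2$ with $s$ ternary and $s\equiv d$.
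Consider a convex combination of them with coefficients $\lambda_s$ that equals $c$.
Then $\sum_s\lambda_ss=0$, and hence
\begin{align*}
\sum_s\lambda_sf(c+s/2)=f(c)+\frac14\sum_s\lambda_sf(s)\geq f(c)+\frac14\nu(d).
\end{align*}
Equality is attained by putting the weight $1/2$ on each of $s$ and $-s$, where $f(s)=\nu(d)$.
Thus $\tilde f(c)=f(c)+\nu(d)/4$.
Since $f(x)+f(x')=2f(c)+f(d)/2$, we obtain
\begin{align}\label{eq:gap}
f(x)+f(x')-2\tilde f(c)=\frac12\bigl(f(d)-\nu(d)\bigr).
\end{align}

If $\tilde f$ is convex, then the left-hand side of~\eqref{eq:gap} is nonnegative, because $\tilde f=f$ on $\Z^n$.
Hence (a) implies (b).
Clearly (b) implies (c).
By~\eqref{eq:gap} and Theorem~\ref{thm:FT}, (c) implies (a).
\end{proof}

Condition (c) has the form ``for every $d$ there is an $s$,'' where $d$ and $s$ have $O(n)$ bits and the test takes polynomial time.
Therefore we have the following.
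\begin{cor}\label{cor:member}
\TEST\ belongs to $\PiTwo$.
\end{cor}

\subsection{Well-conditioned matrices}
A vector $d\in\Z^n$ with $\|d\|_\infty=2$ is uniquely written as $d=2a+s$, where $a\neq0$ and $s$ are ternary vectors with disjoint supports.
Then $s\equiv d$, the vector $w:=a+s$ is ternary, and
\begin{align}\label{eq:drop}
f(d)-f(s)=4a^\top Qw.
\end{align}
The next lemma proves Theorem~\ref{thm:main}~(3).
Its first part is due to Favati and Tardella~\cite{FT90}, and we include a short proof.
\begin{lem}\label{lem:easy}
\begin{description}
\item[{\rm (1)}] If $Q$ is diagonally dominant, then $f$ is integrally convex.
\item[{\rm (2)}] If $Q$ is positive definite and $\kappa(Q)\leq1+2/\sqrt n$, then $Q$ is diagonally dominant.
\end{description}
\end{lem}
\begin{proof}
(1).
We have $a_iw_i=1$ for $i\in\supp a$.
Hence
\begin{align*}
a^\top Qw\geq\sum_{i\in\supp a}\Bigl(q_{ii}-\sum_{j\neq i}|q_{ij}|\Bigr)\geq0,
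\end{align*}
and Proposition~\ref{prop:chara}~(c) holds by~\eqref{eq:drop}.

(2).
Scale $Q$ so that its smallest and largest eigenvalues are $1-\eta$ and $1+\eta$.
Then $\eta=(\kappa(Q)-1)/(\kappa(Q)+1)\leq1/\sqrt n$.
Every row of $Q-I$ has Euclidean norm at most $\eta$, and hence $\ell_1$-norm at most $\sqrt n\,\eta\leq1$.
Thus $\sum_{j\neq i}|q_{ij}|\leq1-|q_{ii}-1|\leq q_{ii}$ for every $i$.
\end{proof}

\section{Hardness of \TEST}\label{sec:hard}

\subsection{Two intermediate problems: \QI\ and \COMP}
For $O\subseteq[m]$, let $S(O):=\{y\in\{-1,0,1\}^m\mid\supp y=O\}$.
For a function $H$ on $\{-1,0,1\}^m$, we abbreviate $\min\{H(y)\mid y\in S(O)\}$ as $\min_OH$.
The reduction passes through the following two problems.
\begin{description}
\item[\underline\QI]
\item[Given:] A polynomial $h(v,t)$ of degree at most two with integer coefficients in the variables $v=(v_1,\dots,v_N)$ and $t=(t_1,\dots,t_r)$, having no monomial $t_it_j$ (including the case $i=j$).
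\item[Problem:] Decide whether for every $u\in\{0,1\}^r$ there is $v\in\{-1,1\}^N$ with $h(v,u)\leq0$.
\end{description}
\begin{description}
\item[\underline\COMP]
\item[Given:] Two rational polynomials in $y=(y_1,\dots,y_m)$ with a common quadratic part,
\begin{align}\label{eq:HH}
H(y)=y^\top Ry+b^\top y+\beta,\qquad H'(y)=y^\top Ry+b'^\top y+\beta',
\end{align}
where $R$ is symmetric.
\item[Problem:] Decide whether $\min_OH\leq\min_OH'$ holds for every $O\subseteq[m]$.
\end{description}

\begin{lem}\label{lem:QI}
\QI\ is $\PiTwo$-hard, even if the coefficients of $h$ are bounded by a polynomial in the number of variables.
\end{lem}
\begin{proof}
Let $\phi$ be a CNF formula with three literals in each clause and with variables $u_1,\dots,u_{r'}$, and let $r\leq r'$.
It is $\PiTwo$-complete to decide whether every assignment of $u_1,\dots,u_r$ extends to a satisfying assignment of $\phi$~\cite{Stockmeyer76,Wrathall76}.

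Introduce a variable $v_j$ for each $j\in[r']$, and two further variables $v_C,v_C'$ for each clause $C$.
Represent the literals $u_j$ and $\neg u_j$ by $v_j$ and $-v_j$, respectively, and let $L_C(v)$ be the sum of the three literals of $C$.
Define
\begin{align*}
h(v,t):=\sum_C\bigl(L_C(v)+v_C+v_C'-1\bigr)^2+\sum_{i\in[r]}\bigl(1-v_i(2t_i-1)\bigr).
\end{align*}
For $v\in\{-1,1\}^N$ and $t=u\in\{0,1\}^r$, all summands are nonnegative.
The second sum vanishes exactly when $v_i=2u_i-1$ for all $i\in[r]$.
The summand for $C$ vanishes for some choice of $v_C,v_C'$ exactly when $L_C(v)\in\{-1,1,3\}$, that is, when $C$ is satisfied.
Hence $h(v,u)\leq0$ holds for some $v$ if and only if $u$ extends to a satisfying assignment.
\end{proof}

\subsection{From \QI\ to \COMP}\label{subsec:freeze}
Let $h$ be an instance of \QI.
Let $M$ be one plus the sum of the absolute values of its coefficients, so that $|h|\leq M$ on all ternary vectors.
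Put $K:=3M+1$, $m:=N+r$, and $y:=(v,t)$.
Define
\begin{align}
H(y)&:=h(v,t)+K\sum_{i\in[r]}(t_i^2-t_i),\label{eq:H}\\
H'(y)&:=H(y)+K\sum_{j\in[N]}(1-v_j)-h(\one,t)+\frac12.\label{eq:H'}
\end{align}
Since $h(\one,t)$ is affine in $t$, the polynomials $H$ and $H'$ have the same quadratic part.
Thus they form an instance of \COMP.
\begin{lem}\label{lem:freeze}
\begin{description}
\item[{\rm (1)}] If $h$ is a yes-instance, then $\min_OH<\min_OH'$ for every $O\subseteq[m]$.
\item[{\rm (2)}] If $h$ is a no-instance, then there is $O\subseteq[m]$ such that $\min_OH'<\min_OH$ and $H'$ has a unique minimizer on $S(O)$.
\end{description}
\end{lem}
\begin{proof}
Fix $O$, and let $u\in\{0,1\}^r$ indicate which indices of $t$ belong to $O$.
On $S(O)$, the sum $\sum_i(t_i^2-t_i)$ is $0$ if $t=u$, and is at least $2$ otherwise.
In the latter case $H(y)\geq2K-M>M$.
Therefore
\begin{align}\label{eq:minH}
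\min\nolimits_OH=\min\{h(v,u)\mid(v,u)\in S(O)\}\leq M.
\end{align}
Next, we have
\begin{align*}
H'(y)=h(v,t)-h(\one,t)+\frac12+K\Bigl(\sum_i(t_i^2-t_i)+\sum_j(1-v_j)\Bigr).
\end{align*}
Hence $H'(\one,u)=1/2$, and $H'(y)>K-2M>M$ for every $y\in S(O)$ other than $(\one,u)$.

Suppose that $O$ misses an index of $v$.
Then $(\one,u)\notin S(O)$, and so $\min_OH'>M\geq\min_OH$.

Suppose that $O$ contains all indices of $v$.
Then $(\one,u)$ is the unique minimizer of $H'$ on $S(O)$, and $\min_OH'=1/2$.
By~\eqref{eq:minH}, $\min_OH$ is the integer $\min\{h(v,u)\mid v\in\{-1,1\}^N\}$.
It is smaller than $1/2$ if $h(v,u)\leq0$ for some $v\in\{-1,1\}^N$, and larger than $1/2$ otherwise.
Every $u\in\{0,1\}^r$ arises from such a set $O$, and both assertions follow.
\end{proof}

\subsection{From \COMP\ to \TEST}\label{subsec:embed}
Let $H$ and $H'$ be as in~\eqref{eq:HH}, and let $k\geq2$ be an integer.
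Put $n:=1+k+m$, and write a vector $x\in\Z^n$ as
\begin{align*}
x=(z,p,y)\qquad(z\in\Z,\ p\in\Z^k,\ y\in\Z^m).
\end{align*}
Let $\bar p:=(p_1+\cdots+p_k)/k$.
Define two quadratic forms by
\begin{align*}
f_0(x)&:=\|x\|^2-2z\bar p,\\
g(x)&:=y^\top Ry+\bar p\,b^\top y+\frac z2(b'-b)^\top y+\frac{\beta'-\beta}{4}z^2.
\end{align*}
The value $|g|_1$ does not depend on $k$.
Let $\Gamma:=\lceil|g|_1\rceil+1$, and define
\begin{align}\label{eq:f}
f:=f_0+\varepsilon g,\qquad\varepsilon:=\frac1{16k\Gamma}.
\end{align}
Then
\begin{align}\label{eq:small}
|\varepsilon g(x)|\leq\frac{\|x\|_\infty^2}{16k}\qquad(x\in\Z^n).
\end{align}
The form $g$ is chosen so that, for $y\in S(O)$,
\begin{align}
f(0,\one,y)&=k+|O|+\varepsilon(H(y)-\beta),\label{eq:val0}\\
f(2,\one,y)&=k+|O|+\varepsilon(H'(y)-\beta).\label{eq:val2}
\end{align}
We call the vectors $\pm(2,\one,y)$ with ternary $y$ {\it critical}.
They are the only vectors that can violate Proposition~\ref{prop:chara}~(c).
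\begin{lem}\label{lem:noncritical}
If $d\in\Z^n$ satisfies $\|d\|_\infty=2$ and is not critical, then $f(d)>\nu(d)$.
\end{lem}
\begin{proof}
Write $d=2a+s$ and $w=a+s$ as in~\eqref{eq:drop}.
Denote the three blocks of $a$ by $a_z,a_p,a_y$, and those of $w$ likewise.
By~\eqref{eq:drop} applied to $f_0$, we have
\begin{align}
\frac{f_0(d)-f_0(s)}4&=\|a\|^2-a_z\overline{w_p}-w_z\overline{a_p}\notag\\
&\geq\bigl(|a_z|-a_z\overline{w_p}\bigr)+\Bigl(1-\frac1k\Bigr)\|a_p\|^2+\|a_y\|^2,\label{eq:three}
\end{align}
where we used $|w_z|\leq1$ and $|\overline{a_p}|\leq\|a_p\|^2/k$.
All three terms in~\eqref{eq:three} are nonnegative.

If $a_p\neq0$ or $a_y\neq0$, then~\eqref{eq:three} is at least $1-1/k\geq1/k$.
Otherwise $a_z=\pm1$, and the last two blocks of $d$ coincide with those of $w$.
Since $d$ is not critical, $w_p\neq a_z\one$.
Hence the first term of~\eqref{eq:three} is at least $1/k$.
In both cases $f_0(d)-f_0(s)\geq4/k$, and~\eqref{eq:small} gives
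\begin{align*}
f(d)-f(s)\geq\frac4k-\frac{4+1}{16k}>0.
\end{align*}
Since $s$ is ternary and $s\equiv d$, we have $f(s)\geq\nu(d)$.
\end{proof}

\begin{lem}\label{lem:critical}
For $y\in S(O)$ and $d=\pm(2,\one,y)$, it holds that $f(d)-\nu(d)=\varepsilon\bigl(H'(y)-\min_OH\bigr)$.
\end{lem}
\begin{proof}
The ternary vectors in the parity class of $d$ are the vectors $(0,p,y')$ with $p\in\{-1,1\}^k$ and $y'\in S(O)$.
For them we have
\begin{align*}
f(0,p,y')=k+|O|+\varepsilon\bigl(y'^\top Ry'+\bar p\,b^\top y'\bigr).
\end{align*}
For fixed $y'$, this is affine in $\bar p\in[-1,1]$, and hence is minimized at $p=\one$ or at $p=-\one$.
Since $f(0,-\one,y')=f(0,\one,-y')$ and $-y'\in S(O)$, we may take $p=\one$.
Thus $\nu(d)=k+|O|+\varepsilon(\min_OH-\beta)$ by~\eqref{eq:val0}.
Subtracting this from~\eqref{eq:val2} gives the assertion.
\end{proof}

Proposition~\ref{prop:chara} and Lemmas~\ref{lem:noncritical} and~\ref{lem:critical} yield the following.
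\begin{prop}\label{prop:embed}
For every $k\geq2$, the function $f$ in~\eqref{eq:f} is integrally convex if and only if $\min_OH\leq\min_OH'$ holds for every $O\subseteq[m]$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}
Membership in $\PiTwo$ is Corollary~\ref{cor:member}, and part~(3) is Lemma~\ref{lem:easy}.
It remains to prove the hardness under the restrictions in part~(2).

Take $h$ as in Lemma~\ref{lem:QI}, construct $H$ and $H'$ by~\eqref{eq:H} and~\eqref{eq:H'}, and construct $f$ by~\eqref{eq:f}.
By Lemma~\ref{lem:freeze} and Proposition~\ref{prop:embed}, $f$ is integrally convex if and only if $h$ is a yes-instance.

Let $Q$ be the matrix of $f$.
The eigenvalues of the matrix of $f_0$ are $1$ and $1\pm1/\sqrt k$.
Hence the eigenvalues of $Q$ lie in $[1-\eta,1+\eta]$, where
\begin{align*}
\eta:=\frac1{\sqrt k}+\frac1{16k}<1.
\end{align*}
In particular, $Q$ is positive definite.
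If $k\geq m^2$, then $n\leq k+\sqrt k+1$, and so
\begin{align*}
\sqrt n\,(\kappa(Q)-1)\leq\sqrt{k+\sqrt k+1}\cdot\frac{2\eta}{1-\eta}.
\end{align*}
The right-hand side depends only on $k$ and tends to $2$ as $k\to\infty$.
Let $k_0\geq2$ be a constant such that it is at most $2+\delta$ for all $k\geq k_0$, and choose $k:=\max\{m^2,k_0\}$.
Then $\kappa(Q)\leq1+(2+\delta)/\sqrt n$.

Finally, $2R$, $b$, $b'$, and $2(\beta'-\beta)$ are integral, and $\Gamma$ is bounded by a polynomial in $m$.
Thus $128k^2\Gamma\,Q$ is an integer matrix with polynomially bounded entries, and it is computable in polynomial time.
Positive scaling affects neither integral convexity nor the condition number.
This completes the proof.\qed

\begin{remark}
The problem stays hard for very sparse matrices if the entries are encoded in binary.
More precisely, it is coNP-complete when all nonzero off-diagonal entries lie in four specified rows and the corresponding columns.

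For membership, note that $\nu(d)$ is then computable in polynomial time.
Indeed, once the signs of the four special coordinates are fixed, the other signs can be optimized independently.

For hardness, let $c_1,\dots,c_r$ be an instance of the NP-complete problem {\sc Partition}~\cite{Karp72}.
Put $N=1$ and $h(v,t):=1+v_1\sum_ic_i(2t_i-1)$.
Then $h$ is a yes-instance exactly when the numbers cannot be split into two parts of equal sum.
With $k=2$, every product of two distinct variables in $f$ involves one of $z,p_1,p_2,v_1$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:compact}}
Let $Q$ be a rational positive definite matrix and $f(x)=x^\top Qx$.
We use Voronoi's criterion (see~\cite[Chapter~21]{CS99}): a nonzero $d\in\Z^n$ is Voronoi relevant if and only if $d$ and $-d$ are the only minimizers of $f$ on the parity class of $d$.

(Membership).
Every parity class contains a 0-1 vector.
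Hence each minimizer $x$ on a parity class satisfies $f(x)\leq|f|_1$, and therefore has size polynomial in the size of $Q$.
Thus the basis is $1$-compact if and only if, for every $d$ within this size bound with $\|d\|_\infty\geq2$, there is $x\equiv d$ within the same bound such that $x\neq\pm d$ and $f(x)\leq f(d)$.
This is a $\PiTwo$ condition.

(Hardness).
Let $f$ be the form constructed from $h$ in the proof of Theorem~\ref{thm:main}.
If $h$ is a yes-instance, then $f$ is integrally convex.
By Proposition~\ref{prop:chara}~(b), every parity class has a ternary minimizer.
Hence every Voronoi relevant vector is ternary, and the basis is $1$-compact.

Suppose that $h$ is a no-instance.
Take $O$ as in Lemma~\ref{lem:freeze}~(2), and let $y^*$ be the unique minimizer of $H'$ on $S(O)$.
The following claim shows that the basis is not $1$-compact.
\begin{cl*}
The vector $d:=(2,\one,y^*)$ is Voronoi relevant.
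\end{cl*}
\begin{proof}[Proof of Claim]
Take $x=(z,p,y)$ with $x\equiv d$ and $x\neq\pm d$.
We show $f(x)>f(d)$.
Let
\begin{align*}
T:=\|p\|^2+\|y\|^2-k-|O|,\qquad X:=f_0(x)-f_0(d)=(z-\bar p)^2-\bar p^2+T.
\end{align*}
By the parities of $p$ and $y$, either $T\geq4$, or $T=0$ and both $p$ and $y$ are ternary.
From $\bar p^2\leq\|p\|^2/k\leq1+T/k$ and $k\geq2$, we obtain
\begin{align}\label{eq:X}
X+1\geq(z-\bar p)^2+\frac T2.
\end{align}

If $T\geq4$, then $X\geq1\geq2/k$.
If $T=0$, then $X=z(z-2\bar p)$ with $z$ even and $p\in\{-1,1\}^k$.
In this case $X\geq2/k$ unless $z=0$ or $(z,p)=\pm(2,\one)$.
In these exceptional cases, $x$ is ternary or critical.
For ternary $x$, we have $f(x)\geq\nu(d)>f(d)$ by Lemma~\ref{lem:critical}.
For critical $x$, we have $f(x)>f(d)$ by~\eqref{eq:val2} and the uniqueness of $y^*$.

It remains to treat the case $X\geq2/k$.
The square of each entry of $p$ and $y$ is at most $T+1$, which is at most $3(X+1)$ by~\eqref{eq:X}.
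Moreover, $z^2\leq2(z-\bar p)^2+2\bar p^2\leq8(X+1)$.
Thus $\|x\|_\infty^2\leq8(X+1)$, and~\eqref{eq:small} gives
\begin{align*}
f(x)-f(d)\geq X-\frac{X+1}{2k}-\frac1{4k}\geq\frac34\Bigl(X-\frac1k\Bigr)>0.
\end{align*}
\end{proof}
This completes the proof of Theorem~\ref{thm:compact}.

\begin{remark}
The claim is needed because $1$-compactness does not imply integral convexity in general.
For the form
\begin{align*}
(z_1-y_1-y_2)^2+(z_2-y_1+y_2)^2+y_1^2+y_2^2
\end{align*}
in $(z_1,z_2,y_1,y_2)$, the ternary vectors $(1,0,0,0)$, $(0,1,0,0)$, $(1,1,1,0)$, and $(1,-1,0,1)$ form an orthonormal basis of $\Z^4$.
Hence they and their negatives are the only Voronoi relevant vectors.
However, the form takes the value $2$ at $(2,0,1,1)$, and the value $6$ at all ternary vectors in the same parity class.
\end{remark}

\section{Hardness of testing discrete midpoint convexity}\label{sec:dmc}

\subsection{Preliminaries}
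For $d\in\Z^n$, let $\chi(d)$ be the 0-1 vector with $\chi(d)\equiv d$.
Let $f(x)=x^\top Qx$ and $d=x-x'$.
The two rounded midpoints in~\eqref{eq:dmc} are $(x+x')/2\pm\chi(d)/2$.
Hence, as observed in~\cite[Section~7]{MMTT20}, the inequality~\eqref{eq:dmc} is equivalent to
\begin{align}\label{eq:dmcquad}
f(d)\geq f(\chi(d)).
\end{align}
In contrast to Proposition~\ref{prop:chara}, the competing ternary vector is prescribed here, and the existential quantifier disappears.

A function on $\Z^n$ is globally discrete midpoint convex if and only if~\eqref{eq:dmc} holds for all pairs at $\ell_\infty$-distance $2$ or $3$~\cite[Section~2]{MMTT20}.
Thus the failure of either version is certified by a vector $d$ with $2\leq\|d\|_\infty\leq3$ that violates~\eqref{eq:dmcquad}.
Hence both problems in Theorem~\ref{thm:dmc} belong to coNP.

For $\|d\|_\infty\geq2$, define
\begin{align*}
X(d):=\|d\|^2-\|\chi(d)\|^2.
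\end{align*}
Then $X(d)$ is a positive multiple of $4$, and $\|d\|_\infty^2\leq X(d)+1$.
In particular, $\|d\|^2\geq(1+4/n)\|\chi(d)\|^2$.
Therefore~\eqref{eq:dmcquad} holds for all such $d$ if $Q$ is positive definite and $\kappa(Q)\leq1+4/n$, as stated in the introduction.

\subsection{Proof of Theorem~\ref{thm:dmc}}
We reduce from the NP-complete problem {\sc Max Cut}~\cite{GJS76}.
Given a simple graph on $[m]$ with edge set $E$ and an integer $\theta$ with $1\leq\theta\leq|E|$, it asks whether some cut has at least $\theta$ edges.
Let $A$ be the adjacency matrix.
For $y\in\{-1,1\}^m$, let $\cut(y)$ be the number of edges whose ends have different signs.
Then
\begin{align}\label{eq:cut}
y^\top Ay-\one^\top A\one=-4\cut(y).
\end{align}

Choose an even integer $\ell\geq\max\{2m,4\}$, and put $n:=\ell+1$ and $c:=4/\ell^2\leq1/4$.
Write $x=(z,w)$ with $z\in\Z$ and $w\in\Z^\ell$, and let $y$ consist of the first $m$ entries of $w$.
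Define
\begin{align*}
f_0(x):=\|x\|^2+c\,(\one^\top w)^2,\qquad g(x):=y^\top Ay+\Bigl(\theta-\frac12\Bigr)z^2,
\end{align*}
and let $f:=f_0+\varepsilon g$ with $\varepsilon:=c/(4|E|+2\theta)$.
Then $\varepsilon|g|_1\leq c/2$.

Take $d=(z,w)$ with $\|d\|_\infty\geq2$.
Let $X:=X(d)$, and let $j$ be the number of odd entries of $w$.
Since $c\ell^2=4$, we have
\begin{align}
f_0(d)-f_0(\chi(d))&=(X-4)+c\,(\ell^2-j^2)+c\,(\one^\top w)^2,\label{eq:main0}\\
\varepsilon\,|g(d)-g(\chi(d))|&\leq\frac c2(X+2).\label{eq:pert0}
\end{align}
The three terms in~\eqref{eq:main0} are nonnegative.
We consider four cases.
\begin{description}
\item[{\rm (i)}] $X\geq8$.
Then~\eqref{eq:main0} is at least $X/2$, whereas~\eqref{eq:pert0} is at most $(X+2)/8$.
Hence~\eqref{eq:dmcquad} holds.
\item[{\rm (ii)}] $X=4$ and $j<\ell$.
Then~\eqref{eq:main0} is at least $c(2\ell-1)$, whereas~\eqref{eq:pert0} is at most $3c$.
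Hence~\eqref{eq:dmcquad} holds.
\item[{\rm (iii)}] $X=4$, $j=\ell$, and $\one^\top w\neq0$.
Since $\ell$ is even, $\one^\top w$ is even.
Then~\eqref{eq:main0} is at least $4c>3c$, and~\eqref{eq:dmcquad} holds.
\item[{\rm (iv)}] $X=4$, $j=\ell$, and $\one^\top w=0$.
Then $z=\pm2$, $w\in\{-1,1\}^\ell$, and $\chi(d)=(0,\one)$.
The expression~\eqref{eq:main0} vanishes, and~\eqref{eq:cut} gives
\begin{align*}
f(d)-f(\chi(d))=\varepsilon\,\bigl(4\theta-2-4\cut(y)\bigr).
\end{align*}
This is negative if and only if $\cut(y)\geq\theta$.
\end{description}
Since $\ell$ is even and $\ell\geq2m$, every $y\in\{-1,1\}^m$ extends to some $w\in\{-1,1\}^\ell$ with $\one^\top w=0$.
Therefore, if some cut has at least $\theta$ edges, then $f$ is not locally discrete midpoint convex.
Otherwise, $f$ is globally discrete midpoint convex.
This proves the coNP-hardness of both problems.

The eigenvalues of the matrix $Q$ of $f$ lie in $[1-2/\ell^2,\ 1+4/\ell+2/\ell^2]$.
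Thus $Q$ is positive definite, and $n(\kappa(Q)-1)\leq4+O(1/\ell)$ with an absolute implied constant.
By taking $\ell$ at least a constant depending on $\delta$, we obtain $\kappa(Q)\leq1+(4+\delta)/n$.\qed

\end{document}
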